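# On the Dominance of Fragile Attractors in Globally Coupled Maps: Basin Volume, Milnor Attractor Network, and Selection by Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominance of fragile (Milnor) attractors, found numerically by Kaneko, is proved for open sets of globally coupled maps. For any coupling strength, and uniformly close to any given local map, there is a $C^2$-open set of local maps for which fragile attractors take all but a fraction $e^{-cN}$ of the phase space, for every large size $N$. No open set admits a better than exponential bound. The attractors are exponentially many, have of order $N$ clusters, and form closed networks in which arbitrarily small perturbations move single elements between clusters. On another open set, transient noise transfers almost all the basin volume from robust to fragile attractors. The local maps are constructed. The logistic map is a uniform limit of them, but is not itself covered.

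## 1. Introduction

In a system with many attractors, one may ask how many initial states reach a given attractor, and how large a kick it survives. Kaneko [1] found that these two properties can be sharply opposed in the globally coupled map (GCM)

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon h_n,\qquad h_n=\frac1N\sum_{j=1}^N f(x_n(j)).\tag{1}$$

He simulated $f(x)=1-ax^2$ with $\epsilon=0.1$ and $N\le100$. In the partially ordered phase, most initial states went to many-cluster attractors that a tiny kick could switch to other attractors. These fragile attractors formed networks, and noise could increase their share.

Later evidence for dominance has also been numerical. Kaneko [2] found that the share of fragile attractors rises for $N\approx5$–$10$ and then levels off. He noted that one would not naively expect them on open parameter sets. Manrubia and Mikhailov [3] reported that the states with of order $N$ clusters are long transients, which end on attractors with few clusters. For pulse-coupled oscillators, unstable attractors were seen to prevail at large size [4], and their existence and robustness were proved [5].

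In smooth dynamics, the local mechanism is the riddling of basins [6]. Kan's example has two intermingled basins and persists among boundary-preserving maps [7]. Examples with many intermingled basins are also known [8]. These are individually designed systems. In (1), a single function of one variable must serve for all $N$, and must also organize an orbit that starts at random.

To our knowledge, dominance in a multi-attractor state of (1) has not been proved in the literature for any open set of local maps. We prove it here, with the optimal form of size dependence, together with the network and the selection by noise.

The results are stated in §2. In §3 we introduce a model dynamics and prove global attraction for all its small symmetric perturbations. Its network is obtained in §4. In §5 the model is decomposed into steps that a GCM can perform, and in §6 these are assembled into one local map. Size dependence is treated in §7 and noise in §8. Summary and discussion are given in §9.

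We use the method of unstable curves for mostly contracting systems [9]. The forcing of folding maps by an expanding circle map follows Viana [10]. The plan of §5 is in the spirit of the realization of prescribed dynamics in parabolic equations and networks [11].

## 2. Strength of Attractors and Main Results

Let $I=[-1,1]$, $0<\epsilon<1$ and $\theta=1-\epsilon$. Let $\mathcal M$ be the space of $C^2$ maps $I\to(-1,1)$, and let $F:I^N\to I^N$ be the map (1).

The basin of a compact set $A$ is $\{x:\omega(x)\subset A\}$, and $V(A)$ is its normalized volume. Following Milnor [12], $A$ is an *attractor* if $V(A)>0$ and no smaller closed set has the same basin up to a null set. Elements $i,k$ belong to one *cluster* of $A$ if $x(i)=x(k)$ throughout $A$.

Perturb $x\in A$ uniformly in the cube of side $\sigma$ centered at $x$. Let $T_x(A,A';\sigma)$ be the probability of falling in the basin of $A'$. The *return rate* is $P_x(\sigma)=T_x(A,A;\sigma)$.

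- $A$ is *robust* if, for small $\sigma$, $P_x(\sigma)=1$ at all $x\in A$.
- $A$ is *fragile* if, at every $x\in A$, $P_x(\sigma)<1$ for all small $\sigma>0$, while $P_x(\sigma)\to1$ as $\sigma\to0$.

A fragile attractor thus has Kaneko's strength $\sigma_c=0$ and a return rate close to one. In [1], $\sigma_c=0$ is also written $P(+0)<1$, and is tested with a small finite kick. The two conditions differ mathematically, and we use the first, as in [2].

**Theorem 1.** *Let $0<\epsilon<1$, let $f_0:I\to I$ be continuous, and let $\eta>0$. There are a nonempty open set $\mathcal U\subset\mathcal M$ of maps with $\sup|f-f_0|<\eta$, and constants $c,\sigma_0,N_0>0$, with the following property. For every $f\in\mathcal U$ and $N\ge N_0$, the GCM has a finite family $\mathcal A$ of disjoint attractors such that:*

1. *(Dominance.) $\sum_{A\in\mathcal A}V(A)\ge1-e^{-cN}$, while $V(A)\le e^{-cN}$ for each $A$.*
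2. *(Fragility.) At every point $x$ of every $A\in\mathcal A$, and for all small $\sigma>0$,*
$$1-C\sqrt\sigma\le P_x(\sigma)<1,\qquad C=C(f,N,x).$$
3. *(Partial order.) Every $A\in\mathcal A$ has a cluster of at least $cN$ elements, and at least $cN$ single-element clusters.*
4. *(Network.) $\mathcal A$ splits into networks $\{A_K\}_{K\subset Y}$, where $Y$ is a set of $M\ge cN$ elements, divided on $A_K$ into the clusters $K$ and $Y\setminus K$. A perturbation with $\sigma\le\sigma_0$ leads almost surely to an attractor of the same network. Suppose $K'$ is obtained by moving one element from one of these clusters, of size at least $M/4$, to the other. Then $T_x(A_K,A_{K'};\sigma)>0$ for all $x\in A_K$ and all small $\sigma>0$.*

For example, one can take $\epsilon=0.1$ and $f_0=1-1.66x^2$. Being open, $\mathcal U$ contains polynomials.

**Theorem 2.** *For an open dense set of $f\in\mathcal M$ there is $C$ such that a robust attractor has basin volume at least $e^{-CN}$, for all $N$ and $\epsilon$.*

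Hence the exponential bound in Theorem 1 cannot be improved on any open set, apart from the value of $c$.

For the last result, add independent noise, uniform on $[-\delta/2,\delta/2]$, to each element during the first $n$ steps. Then turn it off, as in [1]. The initial state is uniform on $I^N$.

**Theorem 3.** *For $\epsilon,f_0,\eta$ as in Theorem 1, there are a nonempty open set $\mathcal U'\subset\mathcal M$ within $\eta$ of $f_0$, and $\delta_1,c,n_*,N_0>0$, such that for $f\in\mathcal U'$, $N\ge N_0$ and $n\ge n_*$ the following holds with probability at least $1-e^{-cN}$.*

- *If $0\le\delta\le\delta_1/200$, the orbit ends on a robust attractor.*
- *If $\delta_1\le\delta\le2\delta_1$, it ends on a fragile attractor.*

## 3. A Model Dynamics and Its Global Attraction

### 3.1 The model

Divide the elements into the groups of Table I. Each element carries a real variable, denoted in general by $\xi$, and $\langle\cdot\rangle$ is a mean over a group.

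**Table I: Groups of elements**

| Group | Variable | Role |
|---|---|---|
| two drivers | means $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$, with $\arg z=2\pi t$ | generate chaos |
| movers $Y$, of size $M\ge20$ | $y_i$ | form the two clusters that exchange elements |
| cloud | $w_i$ | stays desynchronized |
| any further groups | $\xi_i$ | auxiliary, used in §5 and §6 |

We use the maximum norm over elements. Consider a map built from smooth functions of an element's own variable and of finitely many group means. On bounded sets, its derivatives have bounds independent of the group sizes. All uniformity in $N$ comes from this fact.

Fix the following smooth functions.

- $s$ is odd and nondecreasing, with $s(u)=u$ for $|u|\le1/2$ and $s(u)=1$ for $u\ge1$.
- $\chi_+$ has values in $[0,1]$, vanishes for $y\le0$, and equals 1 for $y\ge1/2$. Put $\chi_-(y)=\chi_+(-y)$.
- $g$ has values in $[0,1]$, vanishes for $p\le1/10$, and equals 1 for $p\ge1/5$.
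- $\beta_\pm:\mathbb R/\mathbb Z\to[0,1]$ are supported in disjoint arcs of length $1/100$. Each equals 1 on an arc of length $1/200$.
- $\tau:\mathbb R/\mathbb Z\to[-1/4,1/4]$ equals $\pm1/4$ on arcs $J_\pm$ of length $1/10$, on which $\beta_+=\beta_-=0$.
- $\psi$ satisfies $|\psi|\le4$, $\psi(u)=\sin\Omega u$ for $|u|\le1$, and $\psi'\ge1/10$ for $1\le|u|\le12$. Here $\Omega\in2\pi\mathbb N$ is large.

Put $p_\pm=\langle\chi_\pm(y)\rangle$ and $\bar y_\pm=\langle y\chi_\pm(y)\rangle/p_\pm$. The model map $G_0$ is

$$\begin{aligned}
z'&=e^{2\pi imt},\\
y_i'&=s\big(8(y_i-\tau(t))\big)+3\sum_\pm\beta_\pm(t)\,g(p_\pm)\,s(y_i-\bar y_\pm),\\
w_i'&=\psi(w_i+7\cos2\pi t),
\end{aligned}\tag{2}$$

where $m$ is a large integer. Each driver element takes the value $\mathrm{Re}\,z'$ or $\mathrm{Im}\,z'$, and all further groups are set to 0. The factor $g$ makes (2) smooth where $p_\pm=0$.

The first term for $y_i'$ sorts the movers to two sides. The second occasionally triples the deviations within one side.

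As coordinates we take $t$ and a vector $v$. The vector consists of $|z|-1$, the deviations of the driver elements from their means, and all other variables. Let $D$ be the region where these three kinds of components are bounded by $1/2$, $1$ and $5$, respectively.

A map $G$ on $D$ is *admissible* if

- it is $\kappa$-close to $G_0$ in $C^2$ in these coordinates,
- it commutes with permutations within each group, and
- it preserves the strict order of the movers.

We choose, in this order, $\Omega$, a slope bound $\gamma\le1/100$, the integer $m\ge10^4$, and $\kappa\le1/100$. None depends on the group sizes.

In §3 and §4, $G$ is any admissible map. It sends $D$ well inside $D$. Comparing a point with its image under the transposition of two elements $i,k$ of one group gives

$$|(G-G_0)_i-(G-G_0)_k|\le\kappa\min(|\xi_i-\xi_k|,2).\tag{3}$$

In particular, all groups except the movers and the cloud synchronize exponentially.

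### 3.2 Unstable curves

Write $G_0(t,v)=(mt,\Psi(t,v))$. The first two derivatives of $\Psi$ are bounded by some $\Lambda$, independent of $m$ and of the group sizes.

Take a graph $v(t)$ with $\|\dot v\|\le1$ and $\|\ddot v\|\le b$. Along it, $|dt'/dt-m|\le\kappa$ and $|d^2t'/dt^2|\le\kappa(1+b)$. By the chain rule, for large $m$ its image is a graph with

$$\text{slope}\le\frac{\Lambda+1}{m-1}<\gamma,\qquad
\text{second derivative}\le\frac{2(\Lambda+1)(1+b)}{(m-1)^2}\le\frac{1+b}4.\tag{4}$$

A *standard curve* is a graph with $\|\dot v\|\le\gamma$ and $\|\ddot v\|\le1$, over a lifted $t$-interval of length between 1 and 2. Its image can be cut into standard curves, and this can be repeated.

Choose $x$ on a standard curve $\Gamma_0$, uniformly in $t$. Let $\Gamma_n$ be the piece that carries $G^nx$, and let $\mathcal F_n$ be the corresponding partition of $\Gamma_0$. The lengths of the preimages of $\Gamma_n$ decrease geometrically, so the distortion of $G^n$ on each atom is at most 2. Therefore

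$$\text{given }\mathcal F_n,\text{ the density of }t(G^nx)\text{ on }\Gamma_n\text{ lies between }1/4\text{ and }2.\tag{5}$$

The atoms shrink to points. Lévy's zero-one law thus gives $\Pr(E\mid\mathcal F_n)\to1_E$ almost surely, for every Borel event $E$. In particular, $E$ is almost sure if these conditional probabilities have a positive lower bound.

### 3.3 Global attraction

For $K\subset Y$, let $D_K\subset D$ be defined by $y_i\ge1/2$ on $K$ and $y_i\le-1/2$ on $Y\setminus K$. The *spread* $d$ is the larger of the diameters of the two sides. We call $x$ *captured in $K$* if $\Gamma_n\subset D_K$ for all large $n$ and the maximal spread $d_n$ on $\Gamma_n$ tends to 0.

**Lemma 1.** *If $\Gamma_0\subset D_K$, then $x$ is captured in $K$ with probability at least $1-10d_0$.*

*Proof.* In $D_K$, the numbers $\bar y_\pm$ are the means of the two sides. On side $\pm$, equation (2) becomes

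$$y_i'=\pm\big(1+3\beta_\mp g(p_\mp)\big)+3\beta_\pm g(p_\pm)\,s(y_i-\bar y_\pm).\tag{6}$$

If $d\le1/10$, the image under $G$ is therefore in $D_K$ again.

Put $b_n=1$ if the preimage of $\Gamma_{n+1}$ in $\Gamma_n$ meets the support of $\beta_++\beta_-$, and $b_n=0$ otherwise. While $d_n\le1/10$, equations (3) and (6) give $d_{n+1}\le(\kappa+3b_n)d_n$. By (5),

$$\Pr(b_n=1\mid\mathcal F_n)\le4\Big(\frac2{100}+\frac8{m-1}\Big)<\frac18.$$

Hence $2^n\prod_{j<n}(\kappa+3b_j)$ is a nonnegative supermartingale starting at 1. With probability at least $1-10d_0$ it never exceeds $1/(10d_0)$. In that case $d_n\le2^{-n}/10$ for all $n$. If $d_0=0$, the spread stays zero. ∎

**Lemma 2.** *On every standard curve, almost every point is captured in some $K$.*

*Proof.* Fix a mover $i$. Its variable changes by at most $2\gamma$ along the curve, so it avoids one of the intervals $\pm[1/8,3/8]$. On the corresponding arc $J_\pm$, it is sent to within $\kappa$ of $1$ or $-1$. The same step sends every mover with $|y|\ge1/2$ to within $\kappa$ of its sign.

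By (5), the next piece comes entirely from this arc with probability at least $1/100$. Treat the movers one after another. With probability at least $100^{-M}$, we reach a curve in some $D_K$ with spread at most $2\kappa$.

By Lemma 1, the conditional probability of capture is then always at least $100^{-M}/2$. Lévy's law completes the proof. ∎

Let $U_K\subset D_K$ be the forward invariant set where $d=0$ and every group other than the movers and the cloud is synchronized. A captured point has its $\omega$-limit set in $U_K$.

Apply the lemmas to the curves $v=\text{const}$ and use Fubini's theorem. The basin of each $U_K$ has positive volume, and these basins cover almost all of $D$.

Let $A_K$ be the smallest closed set that contains $\omega(x)$ for almost every $x$ in the basin of $U_K$. It is the complement of the union of those balls of a countable base that almost no such $\omega(x)$ meets. The sets $A_K\subset U_K$ are $2^M$ disjoint attractors of $G$, and they attract almost all of $D$.

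### 3.4 Desynchronized elements

**Lemma 3.** *For suitable $\Omega,\gamma,\kappa$, for almost every orbit in $D$, and for any two cloud elements $i\ne k$, the difference $w_i-w_k$ does not tend to 0.*

*Proof.* For $|w|\le5$, put $r_w(t)=\psi'(w+7\cos2\pi t)$. Wherever the argument of $\psi'$ lies in $[-1,1]$, we have $|\cos2\pi t|\le6/7$. Hence all zeros of $r_w$ are simple.

As $\Omega\to\infty$, the integral $\int_0^1\log^+|r_w|$ diverges and $\int_0^1\log^-|r_w|$ stays bounded, uniformly in $w$. Fix $\Omega$ so that

$$\tfrac14\int_0^1\log^+|r_w|\,dt-4\int_0^1\log^-|r_w|\,dt\ge2.\tag{7}$$

Let $x_\lambda$, $0\le\lambda\le1$, run along the segment from the transposed point to $x$. By symmetry,

$$w_i'-w_k'=r(x)(w_i-w_k),\qquad r(x)=\int_0^1(\partial_i-\partial_k)G_i(x_\lambda)\,d\lambda.$$

On a standard curve where $|w_i-w_k|\le5\gamma$, the function $r$ is within $O(\gamma+\kappa)$ of some $r_w$ in $C^1$. The integrals of $\log^\pm|\cdot|$ are $C^1$-continuous at functions with simple zeros, and the family $r_w$ is compact. For small $\gamma$ and $\kappa$, equations (5) and (7) therefore give a conditional mean of $\log|r|$ of at least 1.

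Put $\lambda_n=\log|r(G^nx)|$ if $|w_i-w_k|\le5\gamma$ on all of $\Gamma_n$, and $\lambda_n=1$ otherwise. Then $E(\lambda_n\mid\mathcal F_n)\ge1$, and $\lambda_n\le C$ for some constant $C$. By Fatou's lemma, the event

$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\lambda_j>0$$

has conditional probability at least $1/C$ given any $\mathcal F_n$. It is thus almost sure.

For almost every point of $D$, the difference $w_i-w_k$ is never zero. If it tended to 0, the first definition of $\lambda_n$ would eventually apply. The sums would then telescope to $\log|w_i-w_k|+\text{const}\to-\infty$, a contradiction. ∎

## 4. Milnor Attractor Network

**Lemma 4.** *Let $K'$ be obtained from $K$ by moving one element out of a side with at least $M/4$ elements. Then every neighborhood of every $x\in A_K$ meets the basin of $A_{K'}$ in positive volume.*

*Proof.* Suppose that element $i$ is on the minus side, which has $k\ge M/4\ge5$ elements. The other case is symmetric.

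Take a short segment through $x$ in the $t$-direction. It lies in $U_K$, and some iterate of it contains a standard curve of length $3/2$. Now raise $y_i$ very slightly on the initial segment. By continuity and order preservation, the iterate contains a standard curve on which

- the plus side lies in $[1/2,5]$,
- the other $k-1$ minus elements share a value $y\le-1/2$, and
- $e=y_i-y$ has a positive minimum.

Apply $G$ on the arc where $\beta_-=1$. There $p_-\ge(k-1)/M\ge1/5$, so $g(p_-)=1$. Also $\bar y_-=y+\vartheta e\le0$, with $0\le\vartheta\le1/k$.

The model map sends $y$ to $-1-3s(\vartheta e)\le-1$, and the plus side to values at least 1. Its new gap is at least

$$3s((1-\vartheta)e)+3s(\vartheta e)\ge3\min(e,1/2).$$

By (3), $G$ preserves the three properties and gives $e'\ge\min(2e,1.4)$. The image of the arc contains a standard curve, so we can repeat the step until $e\ge1.4$ on a whole curve.

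Then $(1-\vartheta)e\ge1$, and the next step gives $y_i'\ge-1+3-\kappa$. We have reached a curve in $D_{K'}$. One more step, on $J_+$, gives a curve of length $3/2$ in the interior of $D_{K'}$, with spread at most $2\kappa$.

Only finitely many steps were used. Every parallel segment near the initial one therefore has an arc that is mapped onto a standard curve in $D_{K'}$ with spread at most $3\kappa$. Lemma 1 and Fubini's theorem give the claim. ∎

These transitions lead from any $K$ to any $K'$ with $M/4\le|K'|\le3M/4$. Indeed, suppose $K\ne K'$. If $|K|\ge M/4$ and $K\not\subset K'$, remove an element of $K\setminus K'$. Otherwise $|K|<|K'|\le3M/4$, and an element of $K'\setminus K$ can be added. Each move reduces the difference between the sets.

By Chebyshev's inequality, these mutually connected attractors number at least $(1-4/M)2^M$.

## 5. Realization of the Model by a Mean Field

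The model uses several means and a separate rule for each group, whereas (1) has one additive mean field. We connect the two through a pair of instructions.

- **(L)** Apply a smooth function to each element of one group. For the movers, the function must have positive derivative.
- **(B)** Add the mean of one group to each element of another group.

Extend $G_0$ to the cube $|\xi|\le5$ by regarding $e^{2\pi imt}$, $\cos2\pi t$, $\tau$ and $\beta_\pm$ as functions of $z$, and cutting them off near $z=0$. All values of $G_0$ lie in $[-4,4]$.

**Lemma 5.** *With a fixed number of auxiliary groups, $G_0$ is a $C^2$-limit on this cube of finite lists of instructions, uniformly in the group sizes.*

*Proof.* We use the auxiliary groups as registers. A register is first set to 0, and afterwards all its elements hold the same number.

*Reading means.* To store $\langle\phi(y)\rangle$, choose $C$ so that $\phi(y)+Cy$ has positive derivative on the relevant bounded range. Apply this function to the movers, use (B), and undo the function. Store $\langle Cy\rangle$ in the same way, and subtract. Thus we can store

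$$u=(\mathrm{Re}\,z,\ \mathrm{Im}\,z,\ p_\pm,\ \langle y\chi_\pm\rangle).$$

*Arithmetic.* On registers, the instructions give sums and functions of one variable. They give products by $4ab=(a+b)^2-(a-b)^2$. A fixed number of reusable registers therefore computes any polynomial in $u$, and in the limit any smooth function $b(u)$. By (B), this number can be added to any group. This gives the driver and cloud parts of (2).

*Movers.* Their rule has the form $y\mapsto\Phi(y,u)$ with $\partial_y\Phi\ge0$. After adding a small multiple of $y$, we may assume that $\partial_y\Phi$ has a positive lower bound. The diffeomorphisms $(1-\lambda)y+\lambda\Phi$, $0\le\lambda\le1$, are then the flow of a smooth vector field $X(\lambda,y,u)$.

On the relevant compact set, approximate $X$ in $C^3$ by a polynomial. Write it as $\sum_kb_k(\lambda,u)X_k(y)$ with $X_k>0$, using the functions $1$ and $y^k+C$. Extend each $X_k$ to be positive on $\mathbb R$ and constant near infinity. The flow of $X_k$ for time $b(u)$ is

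$$y\mapsto\Theta_k^{-1}\big(\Theta_k(y)+b(u)\big),\qquad\Theta_k'=1/X_k.$$

This is a composition of allowed instructions.

The usual splitting scheme composes these flows over short time steps. It converges to the flow of the sum with two derivatives in $(y,u)$, as one sees by applying it to the variational equations. This statement is finite-dimensional, so it is uniform in the group sizes. Finally, clear the registers. ∎

Let $r$ now be the number of groups. A *stage* of strength $\alpha$ is a map

$$\xi'=\phi_j(\xi)+\alpha\sum_{l=1}^r\langle\phi_l\rangle_l\qquad(\xi\text{ in group }j).\tag{8}$$

As $\alpha\to0$, one stage gives (L) up to $O(\alpha)$.

Two stages give (B) from group $l$ to group $j$. In the first, take $\phi_l=\xi/\alpha$, $\phi_j=\xi$, and $\xi/\sqrt\alpha$ for every other group. The common term is then $\langle\xi\rangle_l+O(\sqrt\alpha)$. In the second, undo these scalings. Group $j$ keeps the common term, while in all other groups it is reduced to $O(\sqrt\alpha)$. The result is a linear map within $O(\sqrt\alpha)$ of (B).

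Thus, for any prescribed accuracy, there is a number $\ell$ such that $\ell$ stages approximate $G_0$ for all small $\alpha$. We append identity stages, at least one, so that $\ell$ is a multiple of any given integer.

Once $\alpha$ is fixed, with $\alpha r\le1/100$, modify the stage functions outside a neighborhood of the range used by orbits from the cube. We can arrange that

- all stage functions are bounded by $R/8$, for some $R\ge40$;
- the last ones are the identity on $[-4.3,4.3]$ and are bounded by $4.5$;
- those of the movers still have positive derivative.

## 6. Dominance of Milnor Attractors

We now store the $r\ell$ stage functions on tiny intervals of one local map. We then show that a random initial state fills these intervals in the right proportions and in the right phase.

### 6.1 Construction of the local map

**A staircase.** Divide $I$ into $q$ equal intervals $P_k$. Choose $a_k\in(-1,1)$ with $|a_k-f_0|<\eta/2$ on $\overline{P_k}$. Let $Z$ be the finite set of all numbers

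$$\theta a_k+\frac\epsilon q(a_{k_1}+\dots+a_{k_q}).$$

Adding a small constant to all $a_k$, we may assume that $Z$ contains no endpoint of any $P_k$.

For the staircase map, start $q$ clusters of equal weight, one in each $P_k$. We call these the *reference clusters*, and write $\bar h_n$ for their mean field. At time $n$, a point of $P_k$ is sent to $\theta a_k+\epsilon\bar h_n$.

There are finitely many states, so $\bar h_n$ is eventually periodic. Hence there is $\ell_0$ such that $\bar h_n$, and every itinerary driven by it from any starting time, is eventually $\ell_0$-periodic. Choose $n_1\ge1$ from which the reference itineraries have this period. Let $P_{k_n}$ be the interval at time $n$ of the cluster that starts in $P_1$.

**Entrance intervals.** Take the stages of §5, with $\ell$ a multiple of $\ell_0$, and put $\mu=\alpha\theta/\epsilon$. For small $\alpha$, there are disjoint closed intervals $Q_1,\dots,Q_r$ of length $2\mu$ in the interior of $P_1\setminus Z$. Elements starting in $Q_j$ will form group $j$.

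Choose small numbers $u_{j,n}$ for $0\le n<n_1+\ell$, and extend them $\ell$-periodically for $n\ge n_1$. Put

$$a_{j,n}=a_{k_n}+u_{j,n},\qquad H_n=\bar h_n+\mu\sum_ju_{j,n},\qquad X_{j,n+1}=\theta a_{j,n}+\epsilon H_n.$$

A *landing point* is a number $\theta a+\epsilon H_n$, where $a$ is any $a_k$ or $a_{i,n'}$. For small $u$, the landing points are close to $Z$. They lie in the interior of the same intervals $P_k$ as for $u=0$, and outside the $Q_j$.

We require, for time indices in $[0,n_1+\ell)$, that

$$\theta a+\epsilon H_n=X_{j,l+1}\quad\text{only if $n=l$ and $a$ is the value labelled }(j,l).\tag{9}$$

This holds for generic $u$, because every forbidden equality is a nontrivial affine equation in $u$. If $n\ne l$, some $u_{j',n}$ appears with coefficient $\epsilon\mu$, since $r\ge3$. If $n=l$, the linear part is $\theta(u_{i,n'}-u_{j,l})$ or $-\theta u_{j,l}$. In particular, the points $X_{j,n}$, $1\le n\le n_1+\ell$, are distinct.

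We also require $r(n_1+\ell)\max|u|<1/8$.

**Stations.** For $1\le n\le n_1+\ell$, the *station* $S_{j,n}$ is the interval

$$x=X_{j,n}+\rho\xi,\qquad|\xi|\le R.$$

Later indices are reduced periodically to the range $n_1<n\le n_1+\ell$.

In that range, let $\phi_{j,n}$ be the successive stage functions. For $n\le n_1$, let $\phi_{j,n}$ be the constant 1 for the first driver and 0 for all other groups. Define

$$\hat f=\begin{cases}a_{j,0}&\text{on }Q_j,\\ a_{j,n}+(\rho/\theta)\,\phi_{j,n}(\xi)&\text{on }S_{j,n},\\ a_k&\text{on the rest of }P_k.\end{cases}\tag{10}$$

A *core* is the closed interval of radius $R\rho/2$ about a landing point. For small $\rho$, the cores are disjoint. Each is either the middle half of a station, or lies in the interior of a region where $\hat f=a_k$. We call the latter *resting cores*.

**Smoothing.** Let $q'$ be the number of jumps of $\hat f$, and let $L=1+\max|\hat f'|$ over the cores. Fix $\Sigma>\max(4L,2q')/\theta$.

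The last parameter is a small $\zeta>0$. Around each jump choose a closed interval, called a *riser*. The risers avoid the cores and have total length less than $\zeta$. Let $\mathcal U$ consist of the $f\in\mathcal M$ such that

- $|f-\hat f|<\zeta$ uniformly off the risers, and $\|f-\hat f\|_{C^2}<\zeta$ on the cores;
- $|f'|>\Sigma$ on the risers;
- all critical points of $f$ are nondegenerate;
- $|f-f_0|<\eta$ and $|f|<1-\rho$.

These conditions are open. They can be met for small $u$ and $\rho$ and short risers: replace the jumps by steep segments, round the corners, and perturb slightly.

The Jacobian $\det DF=\theta^{N-1}\prod_if'(x(i))$ vanishes only on a null set. Therefore

$$\text{preimages of null sets under }F\text{ are null.}\tag{11}$$

Below, constants in $O(\zeta)$ may depend on the choices made before $\zeta$, but not on $f$ or $N$.

### 6.2 Orbits from random initial states

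Call an initial state *typical* if the fraction of elements in each piece of (10), and in each riser, is within $\zeta$ of its normalized length. By Hoeffding's inequality, the other states have volume at most $Ce^{-2\zeta^2N}$.

Elements that start on a riser are called *late*, and all others *early*. In a typical state the late fraction is $O(\zeta)$.

**The mean field.** We claim that, for a typical state,

$$\epsilon|h_n-H_n|\le R\rho/4\quad\text{for all }n.\tag{12}$$

Whenever (12) holds, every element off the risers is sent into the core of its landing point. Indeed, its distance from that point is at most $R\rho/8+R\rho/4+\zeta$.

At $n=0$, the stations occupy a fraction $r(n_1+\ell)R\rho$ of $I$. On them, $\hat f$ differs from the staircase by at most $\max|u|+R\rho/\theta$. Our bound on $u$ gives (12) for small $\rho$ and $\zeta$.

Suppose (12) holds before time $n\ge1$. By (9), the early elements from $Q_j$ are in $S_{j,n}$. All other early elements, including those that started in stations, are in resting cores and follow their reference clusters. Hence

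$$h_n=H_n+\frac{\mu\rho}\theta\sum_j\langle\phi_{j,n}\rangle_j+O(\zeta),\tag{13}$$

with means over the early members. This gives (12), and completes the induction. Since $\epsilon\mu/\theta=\alpha$, equations (1), (10) and (13) also show that the groups obey (8) up to $O(\zeta)$.

A late element that is once off the risers is in a core at all later times. By (9), it either joins a group in the correct phase forever, or stays in resting cores forever. In the second case its itinerary is eventually $\ell$-periodic.

**Almost surely, no element stays on the risers.** Fix a nonempty set $S$ of at most $\theta N/4$ elements, and fix core itineraries for all other elements. Consider the states that follow these itineraries while the elements of $S$ stay on risers forever. We show that they form a null set.

Compare two such states whose $S$-elements lie on the same risers. Let $\Delta$ be their maximal difference on $S$, and suppose their difference off $S$ is at most $\Delta$. Let $W\ge\Sigma\Delta$ be the maximal difference of their $f$-values on $S$.

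After one step, the difference on $S$ is at least

$$\theta W-\theta W/4-L\Delta\ge\theta W/2.$$

The difference off $S$ is at most $L\Delta+\theta W/4\le\theta W/2$. So the assumption is reproduced, and $\Delta$ grows by a factor at least $\theta\Sigma/2$.

Now fix the coordinates off $S$. The states in question are covered by $q'^{\,n|S|}$ sets, one for each riser itinerary of length $n$. Each has diameter at most $2(\theta\Sigma/2)^{-n}$. Since $\theta\Sigma>2q'$, their total volume tends to zero.

Fubini's theorem gives a null set. There are countably many choices of $S$, starting time and core itineraries. By (11), almost every typical orbit therefore has all its elements in cores after a finite time.

**Entry into $D$.** At time $n_1+1$, the early members have $|\xi|\le5$ and $z=1+O(\alpha)+O(\zeta)$. Each period of $\ell$ steps acts on them approximately as $G_0$. By induction, $|z|$ is close to 1 and $|\xi|\le5$ at the start of every period.

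Late members change the means by $O(\zeta)$. Once all of them have settled, the last stage puts them in $[-5,5]$ as well.

Wait until all resting itineraries are periodic. Treat the resting elements in each core as a further group, with coordinate $\xi=(x-\text{landing point})/\rho$. One period sends this coordinate to a function of $C^2$-size $O(\alpha)+O(\zeta)$. After one more period, the state is in $D$.

For this assignment of elements to groups, $G=F^\ell$ is admissible, provided the accuracy in §5, then $\alpha$, and finally $\zeta$ are small enough. Indeed, the group weights and the local map on the cores have errors $O(\zeta)$, so each step is $O(\zeta)$-close to its stage in $C^2$, uniformly in $N$. The change from $\xi$ to $(t,v)$ also has bounds independent of $N$. Symmetry is automatic. The order of the movers is preserved because $f'>0$ on the cores they visit during a period.

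Each of the $r$ groups has $(\mu+O(\zeta))N$ elements, so $M\ge20$ for large $N$.

### 6.3 Proof of Theorem 1

For each assignment arising from a typical state, and each $K\subset Y$, take the union $\bigcup_{0\le n<\ell}F^n(A_K)$. By (11) and the definition of $A_K$, it is an attractor of $F$. These unions are the attractors called $A_K$ in the theorem, and they form $\mathcal A$. They are disjoint, since a point on one of them determines the phase, the assignment and $K$.

By §6.2, Lemma 2 and (11), almost every typical state is attracted to one of them. This is the first inequality of (1). The second is proved in §7.

Statement (3) follows from Lemma 3 and the synchronization of the drivers.

Lemma 4 gives the transitions in (4) at the start of a period. They also hold at a point $x=F^n(x_0)$. Indeed, $F^n$ sends a small neighborhood of $x_0$ into any given cube about $x$, and by (11) it sends sets of positive volume to sets of positive volume. One of the two sides always has at least $M/2$ elements, so $P_x(\sigma)<1$.

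The set $G(D)$ stays away from the boundary of $D$, and the Lipschitz constant of $F$ on the cores is at most $L$. A perturbation below some $\sigma_0$, independent of $N$, therefore re-enters the same $D$. This completes (4).

It remains to bound $P_x(\sigma)$ from below, at $x=F^n(x_0)$ with $0\le n<\ell$. Cover the cube by parallel segments in the direction $DF^n(x_0)\partial_t$. Take them of length comparable to $\sigma$, filling a cylinder of volume $O(\sigma^N)$.

The derivative of $F^{\ell-n}$ at $x$ sends this direction to $DG(x_0)\partial_t$, whose slope is less than $\gamma$. For small $\sigma$, the images of the segments are therefore graphs in $D_K$. They have slope at most $\gamma$, bounded second derivative, length comparable to $\sigma$, and spread $O(\sigma)$. By (4), a bounded number of periods reduces the second derivative below 1.

After at most $\log(C/\sigma)/\log(m-1)$ further periods, the graphs can be cut into standard curves, with bounded distortion on each piece. The spread grows by a factor at most 4 per period, so it remains $O(\sqrt\sigma)$. By Lemma 1, only a fraction $O(\sqrt\sigma)$ of the cylinder fails to return. This proves (2). ∎

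## 7. Size Dependence

The family $\mathcal A$ is invariant under permutations of the elements. Each attractor thus has $\binom NM$ copies with different sets of movers. Their basins are disjoint and have equal volume. Since $\mu N/2\le M\le N/2$,

$$V(A)\le\binom NM^{-1}\le2^{-\mu N/2}.$$

This completes Theorem 1. The dominance is shared among exponentially many attractors.

*Proof of Theorem 2.* Kozlovski, Shen and van Strien [13] proved that hyperbolic maps are dense among $C^2$ maps of a compact interval. Such a map has a periodic orbit with multiplier of modulus less than 1, and having such an orbit is an open property.

Let $J$ be a small interval about a point of this orbit. Each new coordinate in (1) is a convex combination of the values $f(x(j))$. Hence

$$F^n(J^N)\subset(f^nJ)^N.$$

The synchronized periodic orbit is therefore robust, and its basin has volume at least $(|J|/2)^N$. ∎

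A fragile attractor cannot contain this orbit. Thus, on an open dense subset of $\mathcal U$, the total basin volume of fragile attractors satisfies

$$e^{-CN}\le1-V_{\rm fragile}\le e^{-cN}\qquad(N\ge N_0).$$

## 8. Noise-induced Selection of Fragile Attractors

*Proof of Theorem 3.* Add two groups to the model, a *probe* and a *flag*. Let $\varrho$ be smooth and nondecreasing, equal to 0 below $1/8$ and to 1 above $1/4$. The new model

- sets the probe to 0,
- sets the flag to $\varrho(\langle\xi\rangle_{\rm flag}+\langle\xi\rangle_{\rm probe})$, and
- multiplies $\beta_\pm$ by $\varrho(\langle\xi\rangle_{\rm flag})$.

Lemma 5 applies without change. Fix the list of instructions, and reserve two more stages at its beginning.

There is $0<\nu\le10^{-3}$, independent of small $\alpha$, such that errors of size $2\nu$ after each stage of the list change its result by less than $1/100$. The independence holds because the second stage of (B) does not amplify errors made after the first.

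The two reserved stages use the identity on all groups except the probe. On the probe, the first uses the constant 0. The second uses a smooth step with values in $[0,1]$, equal to 0 below $\nu/100$ and to 1 above $\nu/50$.

Choose $\alpha$ so that the common term in the first reserved stage is below $\nu/400$. Construct $\mathcal U'$ as in §6, with the $O(\zeta)$ errors also below $\nu/400$. The flag starts near 0. Put $\delta_1=\rho\nu$ and $n_*=n_1+\ell+1$.

Without noise, the reserved stages only reset the probe, up to a small $C^2$ error. Restrict the flag elements to within $1/10$ of 1, or to within $1/10$ of 0. In either region the model resets the flag to a constant, so it behaves as an auxiliary group of §3.

Near 1, all the preceding results hold, and the attractors are fragile. Near 0, we have the model with $\beta_\pm=0$. Lemma 2 still holds, and $d'\le\kappa d$ throughout each $D_K$. Almost every point near $A_K$ then returns to it, so these attractors are robust.

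Now add noise with $\delta\le2\delta_1$. Orbits stay in $I^N$, and the noise is at most $\nu$ in the coordinate $\xi$. The induction for (12) and the control of $|z|$ therefore remain valid.

If $\delta\le\delta_1/200$, every early probe element enters the second reserved stage below $3\nu/400$. The step function is zero there, and the flag stays near 0.

If $\delta_1\le\delta\le2\delta_1$, an early probe element enters that stage above $\nu/50$ whenever its last noise term exceeds $\nu/40$. These events are independent, and each has probability at least $0.475$. By Hoeffding's inequality, at least 40% of them occur in the first period, except with probability $e^{-cN}$. The flag then moves close to 1. It stays there, because the step function is nonnegative.

When the noise is turned off, the state has an absolutely continuous distribution. The null sets of §3 and §6 are thus avoided almost surely. The orbit ends on an attractor of the type recorded by the flag. ∎

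## 9. Summary and Discussion

Three observations of [1] have been proved for open sets of local maps in equation (1): the dominance of fragile attractors, their network, and their selection by noise. The open sets are independent of $N$. The exceptional volume is exponentially small, which is the best possible order. The states with of order $N$ clusters persist for all time, so the collapse to few clusters reported in [3] is not forced by the form of the coupling.

The proof gives a precise form to Kaneko's distinction between global attraction and local stability. A whole network lies in a region that withstands perturbations of a size independent of $N$. Inside it, each attractor can be left by an arbitrarily small kick. Escape is possible because the driver can stay arbitrarily long in the arcs that split a cluster, and it is rare because such stays are improbable.

The result has limits. Our local maps approximate $f_0$ only in the uniform norm. They have fine structure, the exchanged elements are a small fixed fraction of all elements, and the constant $c$ is small. Selection by noise comes from a detector built into the map, which may differ from the mechanism in the simulations. The proofs also use that the elements are identical. Dominance for the logistic map itself, at the parameters of [1], is not proved here.
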